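# Short constructions of Banach spaces with prescribed uncountable biorthogonality and basis constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using ♦ and capturing construction schemes, F. Lopez constructed two kinds of Banach spaces. The first has an uncountable $\varepsilon$-biorthogonal system but no uncountable $\tau$-biorthogonal system for $\tau<\varepsilon/(1+\varepsilon)$. The second has a $K$-basis of length $\omega_1$ but no uncountable basic sequence with a smaller constant. We give short direct proofs whose only combinatorial input is the $\Delta$-system lemma. The first construction needs only CH and reaches the optimal range $\tau<\varepsilon$. The second works in ZFC.

## 1. Introduction

All spaces are real. A family $(y_\xi,y_\xi^*)$ in $X\times X^*$ is *$\tau$-biorthogonal* if $y_\xi^*(y_\xi)=1$ and $|y_\zeta^*(y_\xi)|\le\tau$ for $\zeta\ne\xi$. A sequence $(y_\xi)_{\xi<\omega_1}$ of nonzero vectors is *$K$-basic* if
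$$\Big\|\sum_{i\le m}t_iy_{\xi_i}\Big\|\le K\Big\|\sum_{i\le n}t_iy_{\xi_i}\Big\|$$
for all $m\le n$, all $\xi_1<\dots<\xi_n$ and all scalars $t_i$. It is a *$K$-basis* if its span is also dense.

**Previous results.** Nonseparable spaces without uncountable biorthogonal systems were constructed by Kunen under CH and by Todorcevic [7] under $\mathfrak b=\omega_1$; see the survey [3]. Under Martin's Maximum there are none [8].

López-Abad and Todorcevic [6] obtained the following spaces by forcing.

1. For rational $\varepsilon\in(0,1)$, a space with an uncountable $\varepsilon$-biorthogonal system and no uncountable $\tau$-biorthogonal system for $0\le\tau<\varepsilon/(1+\varepsilon)$.
2. For $K>1$, a space with a $K$-basis of length $\omega_1$ and no uncountable $L$-basic sequence for $1\le L<K$.

Lopez [5, Theorems 1 and 2] derived both from ♦, and his are the simplest proofs I know of. They rest on Todorcevic's theorem that ♦ yields a capturing construction scheme ([9]; see [1] for a detailed proof). Norming sets are amalgamated recursively along the scheme, and each type of amalgamated functional is then estimated separately.

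**What is new.** We prove the following two theorems.

**Theorem A (CH).** *For every real $\varepsilon\in(0,1)$ there is a Banach space with an uncountable $\varepsilon$-biorthogonal system and no uncountable $\tau$-biorthogonal system for any $0\le\tau<\varepsilon$.*

**Theorem B (ZFC).** *For every $K>1$ there is a Banach space with a $K$-basis of length $\omega_1$ and no uncountable $L$-basic sequence for any $1\le L<K$.*

Since ♦ implies CH, these contain both theorems of [5]. The proofs use neither forcing nor construction schemes. In Theorem A, the existence theorem for capturing schemes is replaced by one diagonalization. In Theorem B, the norm is an explicit formula, and capturing is replaced by the pigeonhole principle. The optional Section 5 weakens CH to $\mathfrak b=\omega_1$. To my knowledge, the weaker hypotheses and the sharp range $\tau<\varepsilon$ are also new.

**Borrowed ideas.** The space in Theorem A is a weighted version of the spaces of Kunen and Todorcevic. With weight $\lambda=1$, recursion (1) below is the familiar way of building compact neighbourhoods in a refinement of the topology of a set of reals ([2], [7, Chapter 2]). Representing functionals in $\ell_1$ and approximating them by finitely supported ones is the standard way to analyse those spaces; see [3]. The new ingredient is the weight $\lambda<1$.

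In Theorem B, the factor $1/K$ on restricted functionals and the test vector with $n$ plus signs followed by $n$ minus signs are taken from [5], which builds on [6].

## 2. Notation

We write $1_B$ for the indicator function of $B\subseteq\omega_1$, and $\chi_\alpha=1_{\{\alpha\}}$. Fix distinct points $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. The *ball of level $k$* around $\beta$ is
$$B_k(\beta)=\{\alpha<\omega_1:\ r_\alpha{\restriction}k=r_\beta{\restriction}k\}.$$
The balls of level $k$ form a finite partition of $\omega_1$. Any two balls are nested or disjoint. Also $B_0(\beta)=\omega_1$ and $\bigcap_kB_k(\beta)=\{\beta\}$.

The *$k$-type* of a tuple $a=(a(1),\dots,a(d))\in\omega_1^d$ is $(B_k(a(1)),\dots,B_k(a(d)))$. For fixed $d$ and $k$ there are finitely many $k$-types.

Tuples $(a_\xi)_{\xi<\omega_1}$ of the same length $d\ge1$ are *successive* if $a_\xi(1)<\dots<a_\xi(d)<a_\zeta(1)$ whenever $\xi<\zeta$. The $\Delta$-system lemma and the countability of $\mathbb Q$ give the following standard fact.

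**(Δ)** Every $\omega_1$-sequence of distinct finitely supported functions $\omega_1\to\mathbb Q$ has an uncountable subsequence of the form
$$\rho+\sum_{j=1}^dq_j\chi_{a_\xi(j)},$$
where $\rho$, $d\ge1$ and the nonzero numbers $q_j$ do not depend on $\xi$, and the tuples $a_\xi$ are successive.

Uncountable subsequences are always reindexed increasingly by $\omega_1$.

## 3. Proof of Theorem A

### The diagonalization

This is the only use of CH.

**Lemma 1.** *There are sets $H(\beta)\subseteq\beta$, for $\beta<\omega_1$, such that:*

**(H1)** *$H(\beta)\setminus B_k(\beta)$ is finite for all $\beta$ and $k$.*

**(H2)** *For any successive $d$-tuples $(a_\xi)_{\xi<\omega_1}$ there are $\xi$ and indices $\zeta_k\neq\xi$ $(k<\omega)$ with*
$$a_{\zeta_k}(j)\in H(a_\xi(j))\cap B_k(a_\xi(j))\qquad\text{for all }k\text{ and all }j\le d.$$

*Proof.* By CH, list all $\omega$-sequences of finite subsets of $\omega_1$ as $(A_k^\gamma)_{k<\omega}$, for $\gamma<\omega_1$. Put $H(0)=\emptyset$. For $\beta>0$, write $\beta=\{\gamma_i:i<\omega\}$, allowing repetitions, and put
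$$F_k(\beta)=\bigcup_{i\le k}A_k^{\gamma_i},\qquad H(\beta)=\beta\cap\bigcup_k\big(F_k(\beta)\cap B_k(\beta)\big).$$
Each $F_k(\beta)$ is finite, so (H1) holds.

Now let $(a_\xi)$ be given. For each $k$, choose one representative $a_\zeta$ of every $k$-type that occurs among these tuples. Let $A_k$ be the finite set of entries of these representatives. Then $(A_k)_k=(A_k^\gamma)_k$ for some $\gamma$.

Choose $\xi$ with $a_\xi(1)$ above $\gamma$ and above every element of $\bigcup_kA_k$. For all large $k$ we have $A_k\subseteq F_k(a_\xi(j))$ for every $j$. For such $k$, the representative of the $k$-type of $a_\xi$ serves as $a_{\zeta_k}$. An index that works for $k$ also works for all smaller values, so (H2) follows. ∎

### The space

Put $\lambda=2\varepsilon/(1+\varepsilon)\in(0,1)$, so that $\varepsilon=\lambda/(2-\lambda)$.

For $\alpha\in H(\beta)$, use (H1) to choose a ball $U_{\alpha\beta}$ around $\alpha$ containing no other point of $H(\beta)\cup\{\beta\}$. For fixed $\beta$, no two of these balls are nested, so they are pairwise disjoint. Define functions $e_\beta$ on $\omega_1$ recursively by
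$$e_\beta=\chi_\beta+\lambda\sum_{\alpha\in H(\beta)}1_{U_{\alpha\beta}}\,e_\alpha. \tag{1}$$
The summands have disjoint supports. By induction, $e_\beta$ vanishes above $\beta$, and
$$e_\beta(\beta)=1,\qquad e_\beta=\lambda\ \text{ on }H(\beta),\qquad 0\le e_\beta(\alpha)\le\lambda\ \text{ for }\alpha\ne\beta. \tag{2}$$

Let $e_{\beta,k}=1_{B_k(\beta)}e_\beta$, and let $X$ be the closed linear span of all the $e_{\beta,k}$ in $\ell_\infty(\omega_1)$. Every element of $X$ has countable support.

Since $\beta\notin U_{\alpha\beta}$, the ball $U_{\alpha\beta}$ is either contained in $B_k(\beta)$ or disjoint from it. Hence
$$e_\beta-e_{\beta,k}=\lambda\sum_{\alpha\in H(\beta)\setminus B_k(\beta)}1_{U_{\alpha\beta}}e_\alpha .$$
This sum is finite by (H1), so
$$e_\beta-e_{\beta,k}\in\operatorname{span}\{e_{\alpha,l}:\alpha<\beta,\ l<\omega\}. \tag{3}$$

**Lemma 2.**

(a) *If $\alpha_k\in H(\gamma)\cap B_k(\gamma)$ for all $k$, then $x(\alpha_k)\to\lambda x(\gamma)$ for every $x\in X$.*

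(b) *Every $\varphi\in X^*$ has the form $\varphi(x)=\langle\mu,x\rangle=\sum_\alpha\mu(\alpha)x(\alpha)$ for some $\mu\in\ell_1(\omega_1)$.*

*Proof.* (a) The vectors $x$ with this property form a closed subspace. We show by induction on $\beta$ that it contains every $e_{\beta,l}$. By (3), it suffices to check one value of $l$.

If $\beta=\gamma$, take $l=0$ and use (2). If $\beta\ne\gamma$, take $l$ with $B_l(\beta)\cap B_l(\gamma)=\emptyset$. Then $e_{\beta,l}$ vanishes at $\gamma$ and at $\alpha_k$ for all $k\ge l$.

(b) If $x_i\in X$ are disjointly supported vectors of norm at most $1$, then $\sum_i|\varphi(x_i)|\le\|\varphi\|$. Applying this to the vectors $e_{\beta,k}-e_{\beta,k+1}$, $k<\omega$, shows that
$$\mu(\beta)=\lim_k\varphi(e_{\beta,k})$$
exists. Applying it to $e_{\beta_1,k},\dots,e_{\beta_n,k}$, for distinct $\beta_i$ and large $k$, shows that $\|\mu\|_1\le\|\varphi\|$.

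Let $\psi=\varphi-\langle\mu,\cdot\rangle$. As $k\to\infty$, we have $e_{\beta,k}\to\chi_\beta$ pointwise and boundedly, so $\psi(e_{\beta,k})\to0$. If $\psi$ vanishes on all $e_{\alpha,l}$ with $\alpha<\beta$, then by (3) the number $\psi(e_{\beta,k})$ does not depend on $k$, and is therefore $0$. By induction, $\psi=0$. ∎

### An uncountable $\varepsilon$-biorthogonal system

Note that $\chi_0=e_0\in X$. For $0<\beta<\omega_1$, let $u_\beta\in X$ be $e_\beta$ with its value at $0$ changed to $1$, and put
$$u_\beta^*(x)=(1+\varepsilon)x(\beta)-\varepsilon x(0).$$
Then $u_\alpha^*(u_\beta)=(1+\varepsilon)e_\beta(\alpha)-\varepsilon$. By (2), this equals $1$ if $\alpha=\beta$, and lies in $[-\varepsilon,\varepsilon]$ otherwise.

### No smaller constant is possible

Suppose that $(y_\xi,y_\xi^*)_{\xi<\omega_1}$ is $\tau$-biorthogonal with $\tau<\varepsilon$. Passing to an uncountable subsequence, assume that the $y_\xi$ are uniformly bounded. Choose $\eta>0$ such that
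$$\sigma:=\tau+\eta<\varepsilon(1-\eta).$$
By Lemma 2(b), we can approximate the $y_\xi^*$ by finitely supported rational functions $\nu_\xi$ so closely that
$$\langle\nu_\xi,y_\xi\rangle\ge1-\eta,\qquad|\langle\nu_\zeta,y_\xi\rangle|\le\sigma\quad(\zeta\ne\xi). \tag{4}$$
In particular the $\nu_\xi$ are distinct. By (Δ), we may assume that $\nu_\xi=\rho+\sum_jq_j\chi_{a_\xi(j)}$ with successive tuples $a_\xi$.

Take $\xi$ and $(\zeta_k)$ from (H2), and put
$$p=\langle\rho,y_\xi\rangle,\qquad t=\sum_jq_j\,y_\xi(a_\xi(j)).$$
Then (4) gives three inequalities.

- We have $p+t\ge1-\eta$, because $p+t=\langle\nu_\xi,y_\xi\rangle$.
- We have $p+\lambda t\le\sigma$, because $\langle\nu_{\zeta_k},y_\xi\rangle\to p+\lambda t$ by Lemma 2(a).
- We have $-p\le\sigma$, because $y_\xi$ has countable support, so $\langle\nu_\zeta,y_\xi\rangle=p$ for all large $\zeta$.

Therefore
$$\lambda(1-\eta)\le\lambda(p+t)=(p+\lambda t)-(1-\lambda)p\le(2-\lambda)\sigma .$$
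This says that $\varepsilon(1-\eta)\le\sigma$, contrary to the choice of $\eta$. Theorem A is proved. ∎

## 4. Proof of Theorem B

### The space

For finitely supported $x:\omega_1\to\mathbb R$ and $\delta<\omega_1$, let $P_\delta x=1_{[0,\delta)}x$. Define
$$N(x)=\sup_{B\text{ a ball}}\Big|\sum_{\alpha\in B}x(\alpha)\Big|,\qquad\|x\|=\max\Big\{N(x),\ \frac1K\sup_{\delta<\omega_1}N(P_\delta x)\Big\}.$$
Balls isolate the points of a finite set, so $\|x\|_\infty\le N(x)\le\|x\|\le\|x\|_1$. Let $Y$ be the completion under $\|\cdot\|$. Since
$$\|P_\delta x\|\le\sup_\gamma N(P_\gamma x)\le K\|x\|,$$
the vectors $(\chi_\alpha)_{\alpha<\omega_1}$ form a normalized $K$-basis of $Y$.

The coordinates $y(\alpha)$ and the projections $P_\delta$ extend continuously to $Y$. By approximation with finitely supported vectors, the map $\delta\mapsto P_\delta y$ is continuous, is eventually equal to $y$, and satisfies $P_{\delta+1}y-P_\delta y=y(\delta)\chi_\delta$. In particular, $y$ belongs to the separable space $P_\delta Y$ exactly when $y(\alpha)=0$ for all $\alpha\ge\delta$.

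Suppose that $(y_\xi)_{\xi<\omega_1}$ is $L$-basic in $Y$, where $1\le L<K$. We may assume that $\|y_\xi\|=1$.

### Step 1: separate the coordinates

For $\xi<\zeta$ we have $\|y_\xi-y_\zeta\|\ge1/L$. So each $P_\delta Y$ contains only countably many $y_\xi$. We can therefore choose recursively an uncountable subsequence in which each term has a nonzero coordinate where all earlier terms vanish. After thinning out again, these coordinates have absolute value at least some fixed $c>0$. Thus
$$\|y_\xi-y_\zeta\|_\infty\ge c\qquad(\xi\ne\zeta).$$
Fix any integer $n>1/c$. We shall bound $n$ in terms of $c$, $K$ and $L$ alone, which is absurd.

### Step 2: pass to blocks

Choose finitely supported rational vectors $v_\xi$ with $\|y_\xi-v_\xi\|\le1/(4n)$. They are distinct, so we may assume that they have the form in (Δ). Take differences of consecutive pairs:
$$z_\xi=y_{2\xi+1}-y_{2\xi},\qquad x_\xi=v_{2\xi+1}-v_{2\xi}.$$
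Then $(z_\xi)$ is $L$-basic, and
$$\|z_\xi-x_\xi\|\le\frac1{2n},\qquad\frac c2\le\|x_\xi\|_\infty\le\|x_\xi\|\le3.$$
The common part $\rho$ cancels. After renaming, $x_\xi=\sum_{j=1}^dq_j\chi_{a_\xi(j)}$ with successive tuples $a_\xi$.

Fix $j_0$ with $|q_{j_0}|\ge c/2$. There are only countably many balls, so after thinning out there is a single ball $B$ such that
$$B\cap\operatorname{supp}x_\xi=\{a_\xi(j_0)\}\qquad\text{for all }\xi. \tag{5}$$

### Step 3: choose blocks that cancel on balls

There are only countably many types. Hence all but countably many $\xi$ have the following property: for every $k$, uncountably many $a_\zeta$ have the same $k$-type as $a_\xi$.

Choose $\xi_1<\dots<\xi_n$ with this property. Choose $k$ so that the $nd$ points $a_{\xi_i}(j)$ lie in distinct balls of level $k$. Then choose $\xi_{n+1}<\dots<\xi_{2n}$ above $\xi_n$ so that $a_{\xi_{n+i}}$ has the same $k$-type as $a_{\xi_i}$ for each $i\le n$. Put
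$$w=x_{\xi_1}+\dots+x_{\xi_n}-x_{\xi_{n+1}}-\dots-x_{\xi_{2n}}.$$

A ball of level $k$ that meets $\operatorname{supp}w$ meets it in exactly two points, where $w$ takes opposite values $q_j$ and $-q_j$. So the sum of $w$ over a ball of level at most $k$ is $0$. Its sum over a ball of higher level is $0$ or some $\pm q_j$. Thus
$$N(w)\le3. \tag{6}$$

### Step 4: estimate the partial sums

For $0\le m\le2n$, let $s_m$ be the sum of the first $m$ signed terms of $w$. Each $s_m$, including $s_{2n}=w$, is within distance $1$ of the corresponding signed sum of the $z_{\xi_i}$. Since $(z_\xi)$ is $L$-basic,
$$\|s_m\|\le L(\|w\|+1)+1\le L\|w\|+2K. \tag{7}$$

The supports are successive, so every $P_\delta w$ equals $s_m\pm P_\delta x_{\xi_{m+1}}$ for some $m<2n$. As $\|P_\delta x_\xi\|\le3K$, we get $N(P_\delta w)\le L\|w\|+5K$. Together with (6) and the definition of the norm, this gives
$$\|w\|\le\frac LK\|w\|+5,\qquad\text{that is,}\qquad\|w\|\le\frac{5K}{K-L}.$$

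By (5), the sum of $s_n$ over $B$ is $nq_{j_0}$. Using (7) once more,
$$\frac{nc}2\le\|s_n\|\le\frac{5KL}{K-L}+2K.$$
Since $c$ was fixed before $n$, this fails for large $n$. Theorem B is proved. ∎

## 5. Complement: $\mathfrak b=\omega_1$ suffices for Theorem A

Only Lemma 1 needs a new proof. If $\mathfrak b=\omega_1$, there is a sequence $(f_\beta)_{\beta<\omega_1}$ in $\omega^\omega$ that is increasing and unbounded under eventual domination. We also use a standard ZFC fact [4, proof of Theorem II.5.9]: there are injections $h_\beta:\beta\to\omega$ such that $h_\beta{\restriction}\delta$ and $h_\delta$ differ at only finitely many points whenever $\delta<\beta<\omega_1$.

Define $H(\beta)$ as before, now using the finite sets
$$F_k(\beta)=\{\alpha<\beta:h_\beta(\alpha)\le f_\beta(k)\}.$$
Again (H1) is immediate.

Given successive tuples $(a_\xi)$, choose the representatives and the sets $A_k$ as before. Fix $\delta<\omega_1$ with $\bigcup_kA_k\subseteq\delta$. There are only countably many functions $h_\beta{\restriction}\delta$. So there is an uncountable set $S$ of indices $\xi$ with $a_\xi(1)>\delta$ on which each $h^j=h_{a_\xi(j)}{\restriction}\delta$ is independent of $\xi$. Put
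$$g(k)=\max\{h^j(\alpha):\alpha\in A_k,\ j\le d\}.$$

The family $\{f_{a_\xi(1)}:\xi\in S\}$ is unbounded, so some $\xi\in S$ satisfies $f_{a_\xi(1)}(k)\ge g(k)$ for infinitely many $k$. Each $f_{a_\xi(j)}$ is eventually at least $f_{a_\xi(1)}$. Hence, for infinitely many $k$, we have $A_k\subseteq F_k(a_\xi(j))$ for all $j$. This gives (H2) exactly as in Lemma 1. ∎
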